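# THE ORLICZ SPACE DUALITY FOR UTILITY MAXIMIZATION: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Biagini and Frittelli solved the problem of utility maximization from terminal wealth in a general semimartingale market, treating together the utility functions finite on a half-line and those finite on the whole line. We give a short proof of their main theorem, and of the duality relation on which it rests, under the original assumptions. The dual optimum is a separating hyperplane. The existence of the primal optimum, its integrability and the budget equality then follow from one application of monotone convergence on the cone of unnormalized pricing functionals. The proof uses neither the representation theory of the dual of an Orlicz space, nor a theorem on conjugates of integral functionals, nor the solution of the problem in a complete market.

**1. Introduction.** This paper concerns the optimization problem

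$$U(x)\triangleq\sup_{k\in K}E[u(x+k)],\tag{1}$$

in the setting of Biagini and Frittelli [6]:

- $u:\mathbb R\to[-\infty,\infty)$ is nondecreasing and concave, $u(-\infty)=-\infty$, and the interior of its effective domain is $(a,\infty)$, with $a\in[-\infty,0)$;
- the initial capital $x$ lies in $(a,\infty)$;
- $S$ is an $\mathbb R^d$-valued semimartingale on $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$;
- the loss bound $W\ge0$ is a random variable with $E[u(-\alpha W)]>-\infty$ for some $\alpha>0$;
- $K$ consists of the gains $(H\cdot S)_T$, where $H$ is predictable and $S$-integrable and, for some constant $c>0$, satisfies $(H\cdot S)_t\ge-cW$ for all $t\le T$.

The loss bound is fixed throughout, so we omit the superscript $W$ used in [6]. An expectation is $-\infty$ whenever the negative part of the integrand is not integrable. The conjugate of $u$ is

$$\Phi(y)\triangleq\sup_{t\in\mathbb R}\{u(t)-ty\},\qquad y\ge0.$$

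Adding a constant to $u$ adds the same constant to $U$ and $\Phi$. We therefore take $u(0)=0$, so that $\Phi\ge0$.

The two further hypotheses of [6] enter only in Section 4.

(A1) On $(a,\infty)$, the function $u$ is strictly concave and continuously differentiable, with $u'(a+)=\infty$ and $u'(\infty)=0$.

(A2) For every probability $Q\ll P$ and every $\lambda>0$, $E[\Phi(\lambda\frac{dQ}{dP})]$ is finite if and only if $E[\Phi(\frac{dQ}{dP})]$ is finite.

The main result of [6], Theorem 29, identifies $U(x)$ with a minimum over pricing functionals that may have a singular part, and it recovers the optimal claim from the minimizer. The work closest to ours falls into two groups.

1. *The duality relation.* In [6], Theorem 21, this is derived from Fenchel's duality theorem, from the description of the dual of an Orlicz space due to Andô [2] and Rao [13], and from Kozek's extension [10] of Rockafellar's formula [14] for conjugates of integral functionals. The same scheme appears in [7], with a random endowment, and in [3], Section 5.2. Pennanen and Perkkiö [12] give a short proof of the conjugacy formula, once the structure of the singular functionals is known. The papers [4, 8] study other dual problems, from which the singular parts have been eliminated.

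2. *The optimal claim.* In [6], the dual variable is written as $\lambda Q$ with $Q$ normalized. The first-order conditions in $\lambda$ and in $Q$ are studied separately, with the help of integrability estimates and a complete market result from [5]. For locally bounded $S$ and $a=-\infty$, where no singular part survives, Owen and Žitković [11] pose the dual problem on a cone of unnormalized measures.

Our proof is shorter for two reasons.

- We stay on the cone until the optimal claim has been found. Under (A2), one may add to a minimizer $z$ any dual variable of finite entropy, and one may also subtract $z/2$. A single inequality, Proposition 4, covers both variations. The first gives all the budget constraints and the second shows that one of them is binding. Integrability is a conclusion of this inequality and need not be checked beforehand.
- All that we need to know about singular functionals follows in a few lines from their definition, for $a$ finite and $a=-\infty$ at once (Lemma 1).

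Besides elementary integration theory and convexity, we use the Hahn–Banach theorem and the Riesz decomposition of a functional into regular and singular parts. The latter is already needed to state the result.

Section 2 contains the definitions and Lemma 1. Theorems 21 and 29 of [6] are proved in Sections 3 and 4, as Theorems 3 and 5. Section 5 compares the proofs and identifies the ideas taken from earlier work.

**2. The Orlicz space and its dual.**

2.1. *Generalities.* Put $\widehat u(t)\triangleq-u(-|t|)$ and

$$L\triangleq L^{\widehat u}=\{f\in L^0\mid E[\widehat u(\alpha f)]<\infty\text{ for some }\alpha>0\},\qquad B\triangleq\{g\in L^0\mid E[\widehat u(g)]\le1\}.$$

The gauge of the convex symmetric set $B$ is the Luxemburg norm. It makes $L$ a Banach lattice, solid in $L^0$, with $L^\infty\hookrightarrow L\hookrightarrow L^1$. The set $B$ is a neighborhood of $0$, and the norm of $z\in L^*$ is $\|z\|=\sup_{g\in B}z(g)$. The assumption on $W$ says that $W\in L_+$.

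Let

$$\mathcal D\triangleq\{f\in L\mid E[u(f)]>-\infty\}.$$

Since $u$ has an affine majorant, $u(f)\in L^1$ for all $f\in\mathcal D$. Since $u\ge-\widehat u$, we have $E[u(g)]\ge-1$ for all $g\in B$. Thus $\mathcal D$ contains $B$, as well as every constant $t>a$.

2.2. *Regular and singular parts.* As on any Banach lattice, each $z\in L^*$ is uniquely a sum $z_r+z_s$, where the *regular* part $z_r$ is order continuous and the *singular* part $z_s$ is lattice disjoint from all order continuous functionals. The maps $z\mapsto z_r$ and $z\mapsto z_s$ are linear and preserve positivity (see [1]). By the Radon–Nikodym theorem, applied to $A\mapsto z_r(I_A)$, and approximation by simple functions, there is a density $Y_z=\frac{dz_r}{dP}$ such that

$$Y_zf\in L^1\quad\text{and}\quad z_r(f)=E[Y_zf]\qquad\text{for all }f\in L.$$

The expectation is order continuous, so $z_s$ is disjoint from it. For $z\ge0$, by the formula for the infimum of two functionals [1], this means that

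$$\inf_{0\le v\le h}\{E[v]+z_s(h-v)\}=0\qquad\text{for all }h\in L_+.\tag{2}$$

LEMMA 1. *Let $z\in L^*$ be positive.*

(a) *For each $f\in L$, there are events $A_n$ with $P(A_n)\to0$ and $z_s(fI_{A_n})\to z_s(f)$.*

(b) *For each $f\in\mathcal D$, $-z_s(f)\le\|z_s\|$.*

(c) *If $a=-\infty$, then $z_s(1)=0$. If $a$ is finite, then $\|z_s\|=-az_s(1)$.*

PROOF. (a) Take a minimizing sequence $(v_n)$ in (2) for $h=1+|f|$, and let $A_n=\{v_n>h/2\}$. Both limits follow from

$$I_{A_n}\le2v_n,\qquad |f|I_{A_n^c}\le2(h-v_n).$$

(b) Apply (a) to $f^-$. As $\widehat u(f^-)=u(f)^-$ is integrable, $f^-I_{A_n}\in B$ for large $n$. Hence

$$-z_s(f)\le z_s(f^-)=\lim_n z_s(f^-I_{A_n})\le\|z_s\|.$$

(c) By (b), $-tz_s(1)\le\|z_s\|$ for all $t>a$. Letting $t\downarrow a$ gives the first claim and one inequality in the second. The other inequality holds because $g\le-a$ for all $g\in B$. □

**3. The utility maximization problem.** The only property of the market that we use is that *$K$ is a convex cone containing $0$, and $k^-\in L$ for every $k\in K$.*

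3.1. *Dual variables.* Define

$$C\triangleq(K-L^0_+)\cap L,\qquad C^0\triangleq\{z\in L^*\mid z\le0\text{ on }C\},\qquad \mathcal M\triangleq\{Q\in C^0\mid Q(1)=1\}.$$

The elements of $C^0$ are positive, because $-L_+\subseteq C$. For $z\in C^0$, set

$$p_x(z)\triangleq xz(1)+\|z_s\|,\qquad J_x(z)\triangleq p_x(z)+E[\Phi(Y_z)].$$

The function $p_x$ is sublinear. For $\lambda>0$ and $Q\in\mathcal M$,

$$J_x(\lambda Q)=\lambda(x+\|Q_s\|)+E\Big[\Phi\Big(\lambda\frac{dQ_r}{dP}\Big)\Big],$$

which is the dual objective of [6].

LEMMA 2. *For all $x>a$ and $z\in C^0$,*

$$U(x)=\sup_{c\in C}E[u(x+c)]\le J_x(z).$$

PROOF. Each element of $C$ is dominated by an element of $K$. Conversely, if $k\in K$ and $E[u(x+k)]>-\infty$, then $k\wedge n\in C$ and $E[u(x+k\wedge n)]\uparrow E[u(x+k)]$ by monotone convergence. This proves the equality.

If $c\in C$ and $f=x+c\in\mathcal D$, then Lemma 1(b) gives

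$$E[Y_zf]=xz(1)+z(c)-z_s(f)\le p_x(z).$$

It remains to take expectations in $u(f)\le\Phi(Y_z)+Y_zf$. □

3.2. *Duality theorem.* Together with the equality in Lemma 2, the next result contains [6], Theorem 21.

THEOREM 3. *Let $x>a$ and $U(x)<\infty$. Then*

$$U(x)=\min_{z\in C^0}J_x(z).\tag{3}$$

*If $U(x)<u(\infty)$, then every minimizer has $Y_z\ne0$, the set $\mathcal M$ is not empty, and $U(x)=\min_{\lambda>0,\,Q\in\mathcal M}J_x(\lambda Q)$.*

PROOF. The set

$$\Gamma\triangleq\{(f,r)\in L\times\mathbb R\mid r<E[u(f+k)]\text{ for some }k\in K\}$$

is convex and does not contain $(x,U(x))$. It has interior points, since it contains $B\times(-\infty,-1)$. By the Hahn–Banach theorem, there is a nonzero pair $(z,\mu)\in L^*\times\mathbb R$ with

$$\mu(r-U(x))\le z(f-x)\qquad\text{for all }(f,r)\in\Gamma.$$

Letting $r\to-\infty$ shows that $\mu\ge0$. Suppose that $\mu=0$. Then constants $f$ on either side of $x$ give $z(1)=0$, so $z\ge0$ on $B=-B$ and $z=0$, a contradiction. We may thus take $\mu=1$, and

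$$E[u(f+k)]\le U(x)+z(f-x)\qquad\text{for all }f\in L,\ k\in K.\tag{4}$$

Let $c\in C$, with $c\le k\in K$. Applied to $x-nc$ and $nk$, inequality (4) yields $u(x)\le U(x)-nz(c)$ for all $n$. Hence $z\in C^0$.

By Lemma 2, it now suffices for (3) to show that $J_x(z)\le U(x)$. Fix $f\in\mathcal D$ and $g\in B$. Take the events $A_n$ that Lemma 1(a) provides for $g-f$, and put $f_n=f+(g-f)I_{A_n}$. Since $u(f)$, $u(g)$ and $Y_z(g-f)$ are integrable,

$$E[u(f_n)]\to E[u(f)],\qquad z(f_n)\to E[Y_zf]+z_s(g).$$

So (4), with $f_n$ and $k=0$, gives in the limit

$$xz(1)-z_s(g)+E[u(f)-Y_zf]\le U(x).\tag{5}$$

The supremum of $-z_s(g)$ over $g\in B$ is $\|z_s\|$. As for $f$, list the rationals of $(a,\infty)$ as $t_1=0,t_2,\dots$, and let $f^{(m)}$ be the first of $t_1,\dots,t_m$ at which $u(t)-tY_z$ is largest. This is a simple function in $\mathcal D$, and

$$0\le u(f^{(m)})-Y_zf^{(m)}\uparrow\Phi(Y_z).$$

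Monotone convergence turns (5) into $J_x(z)\le U(x)$.

Finally, if $z\in C^0$ has $Y_z=0$, then $p_x(z)\ge0$ by Lemma 1(b) with $f=x$, and so $J_x(z)\ge\Phi(0)=u(\infty)$. When $U(x)<u(\infty)$, every minimizer therefore satisfies $z(1)\ge E[Y_z]>0$, and $z/z(1)\in\mathcal M$. □

**4. Dual and primal optima.** From now on, (A1) and (A2) are in force.

By (A1), $\Phi$ is finite and differentiable on $(0,\infty)$, with $-\Phi'=(u')^{-1}$. We set $\Phi'(0)\triangleq\Phi'(0+)=-\infty$ and $0\cdot\infty\triangleq0$. For $y\ge0$ and $t\in(-\infty,\infty]$ such that $\Phi(y)+ty$ is finite,

$$u(t)\le\Phi(y)+ty,\quad\text{with equality if and only if }t=-\Phi'(y).\tag{6}$$

By (A2), the convex set

$$\mathcal Z\triangleq\{z\in C^0\mid E[\Phi(Y_z)]<\infty\}$$

is stable under multiplication by positive constants: when $Y_z\neq0$, apply (A2) to the density $Y_z/E[Y_z]$. Hence $\mathcal Z$ is also stable under addition. The dual and primal domains of [6] are

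$$\mathcal N\triangleq\{Q\in\mathcal Z\mid Q(1)=1,\ Q_r\ne0\},$$

$$K_\Phi(x)\triangleq\{f\mid f\in L^1(Q_r)\text{ and }E_{Q_r}[f]\le x+\|Q_s\|\text{ for all }Q\in\mathcal N\}.$$

Here $f$ ranges over random variables with values in $(-\infty,\infty]$. The value $+\infty$ is implicit in the formula of [6] for the optimal claim; see Section 4.1.

PROPOSITION 4. *Let $z\in\mathcal Z$ minimize $J_x$ over $C^0$, and put $f_x\triangleq-\Phi'(Y_z)$. If $w\in L^*$ and $z+w\in\mathcal Z$, then*

$$Y_wf_x\in L^1\qquad\text{and}\qquad E[Y_wf_x]\le p_x(z+w)-p_x(z).$$

PROOF. For $0<t\le1$, we have $z+tw\in\mathcal Z$, so

$$\Delta_t\triangleq\frac{\Phi(Y_z)-\Phi(Y_z+tY_w)}{t}$$

is integrable. The minimality of $z$ and the convexity of $p_x$ give

$$E[\Delta_t]\le\frac{p_x(z+tw)-p_x(z)}{t}\le p_x(z+w)-p_x(z).$$

By the convexity of $\Phi$, $\Delta_t$ increases to $Y_wf_x$ as $t\downarrow0$. This is also true on $\{Y_z=0\}$, where $Y_w\ge0$ and the limit is $0$ or $+\infty$ according as $Y_w=0$ or $Y_w>0$. Since $\Delta_1\in L^1$, monotone convergence gives both assertions. □

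We can now prove the main theorem.

THEOREM 5 ([6], Theorem 29). *Let* (A1) *and* (A2) *hold, and let $U(x_0)<u(\infty)$ for some $x_0>a$. Then $\mathcal N\neq\varnothing$, and the following statements hold for every $x>a$.*

1. *The optimal values agree:*

$$U(x)=\max_{f\in K_\Phi(x)}E[u(f)]=\min_{\lambda>0,\,Q\in\mathcal N}\Big\{\lambda(x+\|Q_s\|)+E\Big[\Phi\Big(\lambda\frac{dQ_r}{dP}\Big)\Big]\Big\}.\tag{7}$$

2. *All minimizers $(\lambda^*,Q^*)$ in* (7) *have the same $\lambda^*$ and the same $Q_r^*$. The maximizer is unique and equals*

$$f_x=-\Phi'\Big(\lambda^*\frac{dQ^*_r}{dP}\Big).$$

3. *For every minimizer, $E_{Q_r^*}[f_x]=x+\|Q_s^*\|$.*

PROOF. Theorem 3 at $x_0$ provides $z_0\in\mathcal Z$ with $Y_{z_0}\ne0$, and then $z_0/z_0(1)\in\mathcal N$. Fix $x>a$. By Lemma 2, $U(x)\le J_x(z_0)<\infty$, so (3) holds at $x$. Let $z$ be any minimizer in (3). Then $z\in\mathcal Z$, and we put $f_x=-\Phi'(Y_z)$.

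*Budget relations.* Proposition 4 applies to each $w\in\mathcal Z$. As $p_x$ is subadditive,

$$Y_wf_x\in L^1\quad\text{and}\quad E[Y_wf_x]\le p_x(w)\qquad\text{for all }w\in\mathcal Z.\tag{8}$$

In particular, $f_x\in K_\Phi(x)$. The proposition also applies to $w=-z/2$, and gives $E[Y_zf_x]\ge p_x(z)$. Thus

$$E[Y_zf_x]=p_x(z).\tag{9}$$

If $Y_z$ were $0$, then $f_x$ would be identically $+\infty$, contradicting (8) for $w=z_0$. Hence $z=\lambda^*Q^*$, with $\lambda^*=z(1)>0$ and $Q^*\in\mathcal N$. It follows that the minimization problems in (3) and (7) have the same value and, through $z=\lambda^*Q^*$, the same solutions. Item 3 is (9) divided by $\lambda^*$.

*The primal optimum.* For $f\in K_\Phi(x)$, inequality (6) and the constraint associated with $Q^*$ give

$$E[u(f)]\le E[\Phi(Y_z)]+E[Y_zf]\le J_x(z)=U(x).$$

For $f=f_x$, both inequalities are equalities, by (6) and (9). For any other $f$, the first is strict, by (6). So $f_x$ is the unique maximizer and (7) holds.

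*Dual uniqueness.* Being the unique maximizer, $f_x$ does not depend on the choice of $z$. Neither does $Y_z$, since $\Phi'$ is injective, nor $p_x(z)$, by (9). Nor does $z_s(1)$: by Lemma 1(c), it vanishes if $a=-\infty$, and otherwise it is determined by

$$p_x(z)=xE[Y_z]+(x-a)z_s(1).$$

Therefore $\lambda^*=E[Y_z]+z_s(1)$ and $\frac{dQ_r^*}{dP}=Y_z/\lambda^*$ are unique. □

4.1. *On the finiteness of the optimal claim.* The claim $f_x$ is infinite exactly where $\frac{dQ^*_r}{dP}=0$, and (8) shows that $Q_r\ll Q_r^*$ for all $Q\in\mathcal N$. So $f_x$ is finite a.s. if and only if $Q_r\sim P$ for some $Q\in\mathcal N$. This is automatic when $u(\infty)=\infty$, because then $\Phi(0)=\infty$.

Restricting $K_\Phi(x)$ to real-valued claims never changes the supremum in (7), since $f_x\wedge n\in K_\Phi(x)$ and $E[u(f_x\wedge n)]\uparrow E[u(f_x)]$. If $f_x$ is finite, the restriction changes nothing in Theorem 5. If it is not, uniqueness shows that no real-valued maximizer exists. This possibility is known (see [11], Section 1), and the hypotheses of the theorem allow it.

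EXAMPLE 6. Take one period, two equally likely states $\omega_0,\omega_1$, and

$$S_0=0,\qquad S_1=I_{\{\omega_1\}},\qquad W=1,\qquad u(t)=1-e^{-t}.$$

Then (A1) and (A2) hold and $U(x)=1-e^{-x}/2<u(\infty)$. The only element of $\mathcal N$ is the unit mass at $\omega_0$, so $f_x(\omega_0)=x$ and $f_x(\omega_1)=+\infty$. Thus the statement in [6] has to be read with the value $+\infty$ admitted, as we have done.

**5. Comparison with earlier proofs.**

5.1. *What has been removed.* The table lists the ingredients of the original proof, numbered as in [6], and what takes their place.

| Ingredient in [6] | In this paper |
|---|---|
| The Andô–Rao description of $L^*$; Lemma 10, proved separately in two cases; Proposition 11; Lemma 17 | Lemma 1, from (2). Additivity of the singular norm is not needed. |
| Continuity of expected utility (Proposition 16) and Fenchel's duality theorem | Separation of a point from $\Gamma$ |
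| Kozek's theorem (Theorem 46) | Inequality (5), for the one functional $z$ |
| The variation in $Q$ (Proposition 25), with integrability estimates as in [5], Lemma 2 | Proposition 4 with $w\in\mathcal Z$ |
| The equation for $\lambda$ and the complete market problem (Proposition 26), based on [5], Proposition 7 | Proposition 4 with $w=-z/2$ |
| The proof that $U(x)<u(\infty)$ for every $x$ (Lemma 28) | Not needed: (3) requires only $U(x)<\infty$, and (8) excludes $Y_z=0$. |

The shortest earlier route known to us is the proof in [6] with Kozek's theorem supplied by [12], Section 2.3. This improves only the third row. The argument of [12] takes as a hypothesis that singular functionals are carried by decreasing sequences of small events, so the first row remains, as do the last three.

The main saving is in those last three rows. Among normalized functionals, the available directions are the differences $Q-Q^*$. Differentiation then controls only $E[(Y_Q-Y_{Q^*})f_x]$, and a separate argument must show that $E[Y_{Q^*}f_x]$ is finite and compute it. On the cone $\mathcal Z$, the functional $Q$ is itself an available direction, and that separate argument disappears.

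5.2. *What has been borrowed.* The theorems and the framework are due to Biagini and Frittelli [6]. Lemma 1 is a weak form of their Lemmas 10 and 17, and the passage to $B$ in part (b) is the idea of their Proposition 11. Lemma 2 follows their Lemmas 15 and 27.

Finding a dual solution as a supporting hyperplane of a perturbed value function is the classical method of [15]. Modifying a random variable on small events, as we do to reach (5), goes back to [14] and is also the device used in [12].

Owen and Žitković [11], Section 2, work with unnormalized measures and obtain the dual optimum by separation. Following Kabanov and Stricker [9], they also apply monotone convergence to difference quotients of $\Phi$, to prove that the optimal measure has maximal support. Proposition 4 uses the same technique, and the relation $Q_r\ll Q^*_r$ in Section 4.1 is the analogue of their result. Our contribution is to observe that this one variation, taken in the directions $w\in\mathcal Z$ and $w=-z/2$, yields the whole existence theorem in the presence of singular parts, and that (2) is the only structural fact about those parts that the proof requires.
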